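\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde{O}}

\title{\bf Improved Shortest Non-Contractible Cycles in Undirected Surface Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider shortest topologically non-trivial cycles in a weighted undirected graph with $n$ edges, embedded on an orientable surface of genus $g$. The fastest known algorithms take $O(g^2n\log n)$ and $2^{O(g)}n\log\log n$ time. First, we give a randomized algorithm that finds a shortest non-contractible cycle, with high probability, in $O(n\log(g\log n)+g^{O(1)})$ time. This is $O(n\log\log n)$ for polylogarithmic genus, and $O(n\log n)$ for genus up to $n^{\varepsilon}$, where $\varepsilon>0$ is a small absolute constant. Second, we find a shortest non-separating cycle in $O(gn\log(g\log n)+g^{O(1)})$ time. As far as we know, these are the first algorithms for either problem whose running time is polynomial in $g$ and $o(n\log n)$ in $n$. Both reduce the problem to polynomially many planar problems, which share one set of dense distance graphs and are each solved in sublinear time.
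\end{abstract}

\section{Introduction}

Finding a shortest non-contractible cycle is one of the basic algorithmic problems on embedded graphs. The length of this cycle, called the systole or edge-width, measures how far the embedding is from being locally planar, and cutting along the cycle is the usual first step in simplifying a surface. Thomassen~\cite{Tho} gave the first polynomial algorithm, which takes $O(n^3)$ time, and Erickson and Har-Peled~\cite{EH} reduced the time to $O(n^2\log n)$. Cabello and Mohar~\cite{CM} obtained the first subquadratic bound for fixed genus $g$. Kutz~\cite{Kutz} then reached $g^{O(g)}n\log n$ time. He lists $g^{O(g)}$ candidate homotopy classes, and for each one he solves a planar minimum cut problem in an annulus built from a part of the universal cover. He asked whether this approach can be made polynomial in $g$.

Later work improved either the dependence on $g$ or the dependence on $n$. Cabello, Chambers and Erickson~\cite{CCE} avoided the universal cover and obtained $O(g^2n\log n)$ time, with high probability, from multiple-source shortest paths. In the other direction, Italiano and Sankowski~\cite{IS} showed how to solve the planar problem in $O(n\log\log n)$ time. In their joint paper with Nussbaum and Wulff-Nilsen~\cite{INSW}, this gave a $g^{O(g)}n\log\log n$ bound for surfaces. Fox~\cite{Fox} reduced the number of candidates and obtained $2^{O(g)}n\log\log n$. The same bounds hold for non-separating cycles. Thus, going below $n\log n$ has so far required an exponential dependence on the genus, and the smallest known polynomial dependence has been $g^2$.

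Our first contribution is an algorithm that finds a shortest non-contractible cycle in $O(n\log(g\log n)+g^{O(1)})$ time. It builds on the main idea of~\cite{IS}: Reif's recursion~\cite{Reif} can follow an {\em arbitrary} path across the annulus, provided that shortest paths are computed in a doubled graph. The path can then be routed along the boundaries of a cluster partition, and the whole recursion runs on dense distance graphs~\cite{FR} in sublinear time. (Kaplan and Nussbaum~\cite{KN} gave a related algorithm, based on a path with few vertices.) We use this saving to pay for many annuli with a single preprocessing. Three more ingredients are needed. We prove that only $g^{O(1)}$ homotopy classes contain a walk as short as the systole, a bound in the spirit of Przytycki's results on arcs and systoles~\cite{Prz}. We show how to find these classes, and how to build their annuli, in sublinear time. Finally, clusters with holes are a known source of trouble in such recursions~\cite{MNNW}, and we show how to make every cluster a disc. For this we replace long thin parts of the surface by distance-preserving minors, as in~\cite{KNZ}.

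Our second contribution is an $O(gn\log(g\log n)+g^{O(1)})$ time algorithm for shortest non-separating cycles. It follows from the first by a standard exchange argument.

Both algorithms are Monte Carlo. They improve on the two previous bounds whenever $g$ is superconstant and at most $n^{\varepsilon}$. For constant genus they match~\cite{INSW,Fox}, and for large genus the earlier algorithms remain faster. The exponent in the additive term is very large, and we have not tried to optimize it.

\section{Non-Contractible Cycles in Surface Graphs}

Let $G$ be an undirected graph with $n$ edges and positive real edge lengths, embedded on a closed orientable surface $\Sigma$ of genus $g\ge1$. We assume that the embedding is {\em cellular}, i.e., every face is an open disc. We write $|W|$ for the length of a walk $W$. A {\em cycle} is a closed walk without repeated vertices. Let $\lambda$ be the minimum length of a non-contractible closed walk. Every non-contractible closed walk of length $\lambda$ is a cycle, since otherwise it splits into two shorter closed walks, one of which is non-contractible. The notation $\Ot$ hides factors polylogarithmic in $n$. ``With high probability'' means with probability $1-n^{-c}$, for any constant $c$ that we choose.

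Let $\Pi$ be the fundamental group of $\Sigma$. We use the following standard facts~\cite{Eps,FM}.
\begin{enumerate}
\item[(F1)] A non-contractible simple closed curve is not homotopic to a proper power of a closed curve.
\item[(F2)] Every $\alpha\ne1$ in $\Pi$ lies in a unique maximal cyclic subgroup $\Lambda_\alpha$. This subgroup is infinite, and its covering space is an open annulus. For $g\ge2$ it consists of the elements that commute with $\alpha$. For $g=1$ it consists of the vectors of $\mathbb{Z}^2$ parallel to $\alpha$.
\item[(F3)] Consider non-contractible simple loops that meet only at a common basepoint. If no two are homotopic, even after reversal, then there are at most $6g-3$ of them.
\end{enumerate}
Moreover, after linear preprocessing of an embedded graph, one can test whether a closed walk is contractible in time linear in its number of edges~\cite{LR,EW}.

\subsection{Counting Homotopy Classes}

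Fix a vertex $o$ and a shortest path tree $T$ rooted at $o$. For a walk $W$ from $u$ to $v$, its {\em class} $[W]\in\Pi$ is the homotopy class of the loop that goes from $o$ to $u$ in $T$, follows $W$, and returns to $o$ in $T$. Classes multiply under concatenation, and walks in $T$ have class $1$. A closed walk is contractible exactly when its class is $1$.

A tree-cotree decomposition~\cite{Epp} gives, in linear time, $2g$ {\em leftover} edges whose union with $T$ has a single face, which is a disc. The at most $4g$ tree paths from $o$ to the ends of these edges are called {\em spokes}. When $T$ is contracted, the leftover edges become loops that generate $\Pi$ and cut $\Sigma$ into a $4g$-gon. We store elements of $\Pi$ as words in these generators, so equality can be tested in time linear in the length of the words. Let $R$ be the set of classes of paths in the $4g$-gon between two of its vertices. Then $1\in R$, $|R|\le(4g)^2$, and every element of $R$ is a word of length at most $4g$.

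\begin{lemma}\label{lem:spokes}
If no interior vertex of a walk $W$ lies on a spoke, then $[W]\in R$.
\end{lemma}
\begin{proof}
Let $Y$ be the union of the spokes and the leftover edges. Cutting $\Sigma$ along $Y$ gives a disc. The claim is clear if $W$ has no edges or is an edge of $Y$. Otherwise $W$ runs in the interior of the disc, except possibly at its ends. Extend each end along $T$, towards $o$, until it is on a spoke. We get a path in the disc with both ends on the boundary. Contracting the spokes turns the disc into the $4g$-gon, and turns these ends into two of its vertices.
\end{proof}

In particular, the class of every edge lies in $R$. An Euler tour of $T$ finds, for all edges in $O(n)$ time, the two vertices of the $4g$-gon that define this class.

\begin{lemma}\label{lem:count}
At most $M:=81(4g)^{36}$ elements of $\Pi$ are classes of walks of length at most $\lambda$.
\end{lemma}
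\begin{proof}
Call a walk {\em short} if its length is less than $\lambda/4$. Fix two spokes $\sigma$ and $\sigma'$, possibly equal. We first show that the short walks from $\sigma$ to $\sigma'$ have at most $12g$ classes.

Let $P_1$ and $P_2$ be short walks from $\sigma$ to the same vertex. Since $\sigma$ is a shortest path, its part between their starting points has length at most $|P_1|+|P_2|$. Together with $P_1$ and $P_2$, this part forms a closed walk of length less than $\lambda$. Hence $[P_1]=[P_2]$. The same holds for two short walks from one vertex to $\sigma'$. Therefore, short walks from $\sigma$ to $\sigma'$ that share a vertex have the same class.

For each class other than $1$, choose a shortest such walk. The chosen walks are pairwise vertex-disjoint. Each is a simple path, because a closed subwalk is contractible and could be removed. Each meets $\sigma$ only at its first vertex, because a prefix that ends on $\sigma$ has class $1$ and could be removed. Similarly, each meets $\sigma'$ only at its last vertex. After we contract the tree $\sigma\cup\sigma'$, the chosen walks are simple loops that meet only at the basepoint. By (F3) there are at most $2(6g-3)$ of them, which proves the claim.

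Now take any short walk. If it meets a spoke, split it at its first and last vertices on spokes. By Lemma~\ref{lem:spokes}, the first and last parts have classes in $R$. The middle part has one of at most $(4g)^2\cdot12g$ classes. If it meets no spoke, its class is in $R$. So short walks have at most $3(4g)^7$ classes.

Finally, take a walk of length at most $\lambda$, and repeatedly remove its longest short prefix together with the next edge. Each step removes length at least $\lambda/4$ or exhausts the walk, so four steps suffice. Hence there are at most $(3(4g)^7(4g)^2)^4=M$ classes.
\end{proof}

\section{Cluster Partitions}

A {\em skeleton} of $G$ is a subgraph $S$ that is itself cellularly embedded in $\Sigma$. Cutting along $S$ splits $G$ into {\em clusters}, one for each face of $S$. A cluster is a plane graph in a closed disc, whose boundary consists of copies of vertices and edges of $S$. The copies of vertices are its {\em corners}. We denote by $N$ the total number of corners. Every non-contractible cycle contains a vertex of $S$, because the faces of $S$ are discs. The next lemma is proved in Appendices~\ref{app:partition} and~\ref{app:tubes}.

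\begin{lemma}\label{lem:partition}
Let $K\le n^{O(1)}$ be larger than a suitable constant. With high probability, in $O(n\log K+gK^{12})$ time we can compute a cellularly embedded graph $G'$ on $\Sigma$ with $O(n)$ edges, and a skeleton of $G'$, such that every cluster has $O(K^5)$ edges and $N=O(n/K+gK^{12})$. A shortest non-contractible cycle of $G'$ yields one of $G$ in $O(n)$ time.
\end{lemma}

From now on $G$ denotes $G'$, and the root $o$ is a vertex of $S$. We apply to every cluster the multiple-source shortest path algorithm of Klein~\cite{Klein,Klein26}. Given a plane graph with $m$ edges and one of its faces, this algorithm produces in $O(m\log m)$ time shortest path trees from all vertices of the face, as a sequence of $O(m)$ edge exchanges. It also builds a structure that reports a distance from such a vertex in $O(\log m)$ time, and the path in $O(\log m)$ time per edge. In total this takes $O(n\log K)$ time. It gives us access to the {\em dense distance graph} of each cluster, i.e., to the distances between its corners.

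We will assemble many graphs from copies of the same clusters. A {\em cell} is a copy of a whole cluster, together with a non-empty set of {\em selected} corners. A {\em cell graph} consists of disjoint cells and of additional vertices called {\em nodes}. Each selected corner is joined to exactly one node by an edge called a {\em link}. Links have length zero unless stated otherwise. We store only the nodes, the links and the names of the clusters, and we represent a walk by its sequence of links.

The distances between $k$ corners of a cluster split into Monge matrices, with each corner in $O(\log k)$ of them. Fakcharoenphol and Rao~\cite{FR} showed how to run Dijkstra's algorithm on a union of such matrices and of ordinary edges. Their running time is near-linear in the number of rows, columns and ordinary edges, given a structure that returns the minimum of any interval of a row. Kaplan, Mozes, Nussbaum and Sharir~\cite{KMNS} build such a structure from $\Ot(k)$ entries in $\Ot(k)$ time, with polylogarithmic query time. Applied to the selected corners of each cell, these results give the following.

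\begin{lemma}[\cite{FR,KMNS}]\label{lem:dijkstra}
In a cell graph with $L$ links of non-negative length, shortest paths from a given set of nodes to all nodes and selected corners can be computed in $\Ot(L)$ time.
\end{lemma}

\begin{corollary}\label{cor:tree}
The tree $T$ can be computed in $O(n\log K)+\Ot(N)$ time.
\end{corollary}
\begin{proof}
Take one cell per cluster, with all corners selected, and take the vertices of $S$ as nodes. Lemma~\ref{lem:dijkstra} gives the distances from $o$ to $S$. Ordinary Dijkstra in each cluster extends them to all vertices.
\end{proof}

We will also need the cheapest way to reach a corner that is not selected.

\begin{lemma}\label{lem:exit}
After $\Ot(N)$ preprocessing, the following takes $\Ot(m)$ time. Given a cell with $m$ selected corners $x$, each with a label $d(x)$, find a selected corner $x$ and an unselected corner $y$ that minimize $d(x)$ plus the distance from $x$ to $y$ in the cell.
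\end{lemma}
\begin{proof}
Build the interval minimum structures for all corners of each cluster. The unselected corners form at most $m$ intervals $J$, and the distance from $x$ to the nearest corner of $J$ is now available in polylogarithmic time. List the selected corners and the intervals in cyclic order, and split the list into two halves. The distances from the corners of one half to the intervals of the other form a Monge matrix, since two paths with interleaved ends meet and can exchange their tails. Adding $d(x)$ to row $x$ preserves this property. We find the minima of the two matrices with $O(m)$ queries~\cite{SMAWK}, and recurse on both halves.
\end{proof}

\subsection{Recursive Division}\label{sec:reif}

We now give the version of the recursion of~\cite{IS} that we need, with a proof of its own. Let $H$ be a connected cell graph with $L$ links. Suppose that $H$ is embedded in the sphere, with the cells in disjoint discs and the links attached from outside. The {\em gaps} of $H$ are the faces that lie outside the cells. Two gaps are adjacent if they share a link. We are given two distinct gaps $f_s$ and $f_t$.

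Fix an arbitrary spanning tree of the gaps, rooted at $f_s$, and let $\pi$ be its path to $f_t$. Let $z_1,\dots,z_p$ be the nodes of the links crossed by $\pi$, in order. A walk is {\em odd} if it traverses these links an odd number of times in total. Our goal is a shortest odd closed walk.

Give each link an independent random integer from $[1,n^c]$ as an infinitesimal length. All edges now have positive length, so every shortest odd closed walk is a cycle. By the isolation lemma~\cite{MVV}, with high probability all these cycles have the same set of links. We assume this, and fix one of them, $C$.

Let $Q$ be an odd closed walk and let $v$ be a node not on $Q$. We say that $v$ is {\em above} $Q$ if a curve from $f_s$ to $v$ crosses $Q$ an even number of times, and {\em below} $Q$ otherwise. We can follow the tree of gaps to a gap incident to $v$, so the side of $v$ depends only on how often $Q$ traverses each link. For a set $X$ of nodes, let $H[X]$ consist of these nodes, their links, and the cells that these links reach.

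\begin{lemma}\label{lem:noncrossing}
Let $X$ contain all nodes of $C$. Let $z\in X$ be below $C$, and let $Q$ be a shortest odd closed walk through $z$ in $H[X]$. Then every node of $Q$ is on or below $C$, and every node on or above $C$ is on or above $Q$. The same holds with ``above'' and ``below'' exchanged.
\end{lemma}
\begin{proof}
We find an odd closed walk $Q^\circ$ that lies in the closed disc below $C$ and traverses each link as often as $Q$ does. If $Q$ is disjoint from $C$, take $Q^\circ=Q$.

Otherwise, follow $Q$ from $z$ in both directions until it first meets $C$, at vertices $a$ and $b$. This gives a subwalk $P$ on or below $C$. Let $Q'$ be the rest of $Q$. The two arcs of $C$ between $a$ and $b$ have opposite parities. (If $a=b$, they are the empty walk and $C$.) Let $C_1$ be the arc with the parity of $Q'$, and let $C_2$ be the other arc. Then $Q^\circ=P\cup C_1$ is an odd closed walk through $z$ in $H[X]$, so $|Q'|\le|C_1|$. Hence $Q'\cup C_2$ is a shortest odd closed walk. It is therefore a cycle with the same links as $C$. So $Q'$ traverses exactly the links of $C_1$, once each, as required.

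Now $Q$ and $Q^\circ$ have the same nodes and define the same sides, which gives the first claim. A node that is on or above $C$, and not on $Q^\circ$, can be reached from $f_s$ through the open disc above $C$. This curve avoids $Q^\circ$, so the node is above $Q$. For the symmetric statement use a curve from $f_t$, and recall that $Q$ is odd.
\end{proof}

A call of the recursion receives two indices $i<j$ and a set $X$ of nodes. Each node of $X$ may have an {\em upper} mark, a {\em lower} mark, or both. Each $z_m\notin X$ with $i<m<j$ has a note, which says ``above'' or ``below''. The first call has $i=0$, $j=p+1$, all nodes, and no marks. A call with $j=i+1$ does nothing. Any other call applies the first of the following rules that fits, where $m=\lfloor(i+j)/2\rfloor$.
\begin{enumerate}
\item If a node of $X$ has both marks, record a shortest odd closed walk through it in $H[X]$, and stop.
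\item If $z_m\notin X$, continue with $(m,j,X)$ if its note says ``above'', and with $(i,m,X)$ otherwise.
\item Record a shortest odd closed walk $Q$ through $z_m$ in $H[X]$. Let $X^+$ be the nodes of $X$ on or above $Q$, and $X^-$ those on or below $Q$. Call $(i,m,X^+)$, adding a lower mark to the nodes of $Q$ and noting the dropped nodes as ``below''. Call $(m,j,X^-)$, adding an upper mark to the nodes of $Q$ and noting the dropped nodes as ``above''.
\end{enumerate}
The required walks exist, because $H[X]$ is always connected and contains an odd closed walk. Indeed, $H[X^+]$ contains $Q$. A path in $H[X]$ from a node of $X^+$ to $Q$ stays above $Q$ until it first meets $Q$, so this part of it lies in $H[X^+]$. The case of $X^-$ is symmetric.

\begin{lemma}\label{lem:correct}
One of the recorded walks has length $|C|$.
\end{lemma}
\begin{proof}
Say that a call is {\em good} if the following hold:
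\begin{itemize}
\item $X$ contains the nodes of $C$, and every note gives the true side with respect to $C$;
\item $z_i$ is above $C$ or $i=0$, and $z_j$ is below $C$ or $j=p+1$;
\item nodes with an upper mark are on or above $C$, and nodes with a lower mark are on or below $C$.
\end{itemize}
The first call is good. Consecutive nodes $z_i$ and $z_{i+1}$ are incident to a common gap, so they cannot be on opposite sides of $C$. Likewise, $z_1$ is not below $C$ and $z_p$ is not above $C$. Hence a good call has $j>i+1$.

If a good call applies Rule 1, the node with both marks lies on $C$, and we are done. Rule 2 leads to a good call. In Rule 3 we are done if $z_m$ lies on $C$. Otherwise Lemma~\ref{lem:noncrossing} shows that $(i,m,X^+)$ is good when $z_m$ is below $C$, and that $(m,j,X^-)$ is good when $z_m$ is above $C$. Since $j-i$ decreases, some good call records a walk of length $|C|$.
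\end{proof}

\begin{lemma}\label{lem:size}
The recursion takes $\Ot(L)$ time.
\end{lemma}
\begin{proof}
To find a shortest odd closed walk through $z$, take two copies of $H[X]$ and let the links crossed by $\pi$ switch between the copies. We need a shortest path between the two copies of $z$, which Lemma~\ref{lem:dijkstra} provides. To find the sides, number the tree of gaps in preorder. Each link of $Q$ crossed by a tree edge changes the parity of one interval of gaps, so it suffices to sort these intervals. Thus a call takes time near-linear in $j-i$ and in the number of links of $H[X]$.

There are $O(\log L)$ levels. A call that has a node with both marks has no children, and we charge it to its parent. Every node occurs in at most two of the other calls on a level. To see this, note that an unmarked node is passed to both children only if it lies on $Q$, and then both copies are marked. When a marked copy lies on $Q$, it has both marks in one of the two children. So each level takes $\Ot(L)$ time.
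\end{proof}

Together, Lemmas~\ref{lem:correct} and~\ref{lem:size} give the result of this section.

\begin{theorem}\label{thm:annulus}
Given a connected cell graph with $L$ links embedded in the sphere, and two distinct gaps, a shortest odd closed walk can be found with high probability in $\Ot(L)$ time.
\end{theorem}

\section{Computing Shortest Non-Contractible Cycles}

As in~\cite{Kutz}, we lift the problem to annuli, but we build them as cell graphs. Let $\Lambda$ be the trivial subgroup of $\Pi$ or one of the subgroups $\Lambda_\alpha$. In the covering space of $\Lambda$, the graph $G$ lifts to a graph with vertices $(v,\Lambda h)$, for $h\in\Pi$. An edge $e$ from $u$ to $v$ joins $(u,\Lambda h)$ to $(v,\Lambda h[e])$. Each cluster is a disc, so it lifts to copies of itself with disjoint interiors. We call these copies {\em sheets}.

Given a finite set $\Omega\subset\Pi$, call the vertices $(v,\Lambda h)$ with $h\in\Omega$ {\em present}. We define a cell graph $H(\Lambda,\Omega)$ as follows. Its nodes are the present lifts of vertices of $S$. In each sheet, consider the subgraph induced by the present vertices. For each component of this subgraph we create a cell, whose selected corners are the corners in the component. Each of them is linked to the node of which it is a copy. There are at most $N|\Omega|$ links.

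The components in one sheet are disjoint connected subgraphs of a disc, so their sets of corners do not interleave. We can therefore draw their cells in disjoint discs inside the sheet, and this embeds $H(\Lambda,\Omega)$ in the covering space. A cell is a copy of the whole cluster, and we map it onto its whole sheet. In this way every walk between nodes of $H(\Lambda,\Omega)$ is mapped to a homotopic walk of the same length in the lifted graph, which in turn projects to $G$.

Throughout this section $|\Omega|\le M+1$, and $\alpha$ and the elements of $\Omega$ are words of length at most $4gM$.

\begin{lemma}\label{lem:build}
After $O(n)$ preprocessing, $H(\Lambda,\Omega)$ and its embedding can be built in $\Ot(NM)+g^{O(1)}$ time.
\end{lemma}
\begin{proof}
In the preprocessing, we contract the edges of $T$ in each cluster. Each contracted subtree contains a corner, because the tree path from any vertex to $o$ reaches $S$. As the cluster is a disc, the resulting loops have class $1$ and parallel edges have equal classes. We discard the loops and keep one edge from each parallel family. What is left is a simple planar graph, so all these graphs together have size $O(N)$.

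By (F2), we can test whether two cosets of $\Lambda$ are equal in $g^{O(1)}$ time. So we can list the cosets $\Lambda h$ with $h\in\Omega$, and tabulate which of them, if any, results from multiplying each of them by each element of $R$. Edges of $T$ do not change the coset. Hence the cells correspond to the components of a graph on the pairs (contracted subtree, listed coset), which has size $O(NM)$. The cyclic order of the links at a cell is the order of its corners. At a node it is the order of the corners around the vertex of $S$.
\end{proof}

\subsection{Finding the Classes}

Fix a shortest non-contractible cycle $C^*$ of $G$, and let it start at a vertex $v^*$ of $S$. Split $C^*$ at its vertices in $S$. Each resulting path joins two corners of one cluster; for an edge of $S$ we fix either of its two copies. Lift $C^*$ to the universal cover, starting at $(v^*,1)$. We say that $\Omega$ {\em carries} $C^*$ if the two end corners of every lifted path are selected corners of one cell of $H(1,\Omega)$. This property is preserved when $\Omega$ grows.

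\begin{lemma}\label{lem:omega}
A set $\Omega$ that carries $C^*$ can be computed in $\Ot(NM^2+K^5M)+g^{O(1)}$ time, without knowing $C^*$ or $\lambda$.
\end{lemma}
\begin{proof}
Start with $\Omega=\{1\}$. An {\em exit walk} starts at any node of the form $(v,1)$ and follows $H(1,\Omega)$ to a selected corner $x$ of some cell. It then continues inside this cell to an unselected corner $y$. Lemmas~\ref{lem:build}, \ref{lem:dijkstra} and~\ref{lem:exit} find a shortest exit walk in $\Ot(NM)+g^{O(1)}$ time. We compute its last part, from $x$ to $y$, explicitly in $\Ot(K^5)$ time. In the sheet, this part ends outside the component of $x$, so it contains a vertex that is not present. Let $(u,h)$ be the first such vertex. We add $h$ to $\Omega$. Note that $h$ is the product of an earlier element of $\Omega$ and an element of $R$. We perform $M$ such rounds, stopping early if there is no exit walk.

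Suppose that $\Omega$ does not carry $C^*$ at the start of a round. Consider the first lifted path of $C^*$ that violates the definition. It starts at a selected corner of some cell, and it ends at a corner that is not selected in this cell. Together with the earlier paths, it gives an exit walk of length at most $\lambda$. So the round takes place, and the new element $h$ is the class of a prefix of a walk of length at most $\lambda$. If the final set did not carry $C^*$, this would happen in all $M$ rounds. Counting the identity, we would have $M+1$ classes of walks of length at most $\lambda$, contrary to Lemma~\ref{lem:count}.
\end{proof}

\subsection{Searching the Annuli}

Let $\alpha\in\Omega$ with $\alpha\ne1$. By (F2), the graph $H(\Lambda_\alpha,\Omega)$ is embedded in an open annulus. We view the annulus as a sphere with two punctures.

\begin{lemma}\label{lem:search}
In $\Ot(gNM)+g^{O(1)}$ time we can compute either nothing, or a closed walk of $H(\Lambda_\alpha,\Omega)$ whose projection to $G$ is non-contractible. If $\Omega$ carries $C^*$ and $\alpha=[C^*]$, then with high probability we obtain a walk of length $\lambda$.
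\end{lemma}
\begin{proof}
We treat each connected component of $H(\Lambda_\alpha,\Omega)$ separately. If both punctures lie in the same gap of the component, then all its closed walks are contractible. Otherwise exactly two gaps have a non-contractible boundary, namely those that contain the punctures. A closed walk is contractible in the annulus if and only if its projection is contractible in $\Sigma$. So we can find these two gaps by testing all gap boundaries in $\Sigma$.

To obtain words for the boundaries, take a spanning tree of each component found in the proof of Lemma~\ref{lem:build}. A gap boundary passes a cell between two consecutive selected corners, and we replace this passage by the tree path between them. Every tree edge splits the selected corners into two cyclic intervals, so it is used at most twice. The words therefore have total length $O(gNM)$, which also bounds the time for the tests.

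If we find two gaps, we apply Theorem~\ref{thm:annulus} to them. An odd closed walk winds around the annulus an odd number of times, so its projection is non-contractible. We return the shortest walk obtained over all components.

Now suppose that $\Omega$ carries $C^*$ and $\alpha=[C^*]$. Then $H(1,\Omega)$ contains a walk of length at most $\lambda$ from $(v^*,1)$ to $(v^*,\alpha)$. The covering map onto the annulus sends sheets isomorphically to sheets, and present vertices to present vertices. Hence it sends the selected corners of a cell to selected corners of one cell. So $H(\Lambda_\alpha,\Omega)$ contains a closed walk of class $\alpha$ and of length at most $\lambda$. By (F1), $\alpha$ generates $\Lambda_\alpha$. Thus this walk winds exactly once around the annulus, and it is odd.
\end{proof}

The complete algorithm is as follows. Compute the skeleton, the structures of Klein, the tree $T$ and the set $\Omega$. Apply Lemma~\ref{lem:search} to every $\alpha\ne1$ in $\Omega$, and return the shortest walk found. Since $\Omega$ carries $C^*$, the vertex $(v^*,[C^*])$ is present, and so $[C^*]\in\Omega$. Hence, with high probability, the result projects to a non-contractible closed walk of length $\lambda$. This walk is a cycle, and we list its edges in $O(n\log K)$ time. The at most $M$ searches take $\Ot(gNM^2)+g^{O(1)}$ time, where $gM^2=O(g^{73})$. With the bound on $N$ from Lemma~\ref{lem:partition}, we arrive at our main result.

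\begin{theorem}\label{thm:main}
Let $G$ be an undirected graph with $n$ edges of positive length, cellularly embedded on an orientable surface of genus $g\ge1$. With high probability, a shortest non-contractible cycle of $G$ can be computed in time
\[
O(n\log K)+\Ot\bigl(g^{73}n/K+g^{74}K^{12}\bigr)+g^{O(1)}.
\]
For $K=g^{73}\log^c n$, with $c$ a sufficiently large constant, this is $O(n\log(g\log n)+g^{O(1)})$.
\end{theorem}

In the last step we used that $(g\log n)^{a}\le g^{2a}+\log^{2a}n$ for every constant $a$.

\section{Non-Separating Cycles and Face-Width}

A cycle is {\em non-separating} if its complement in $\Sigma$ is connected. Equivalently, its homology class over $\mathbb{Z}_2$ is not zero. Every non-separating cycle is non-contractible. The following exchange argument is standard (see, e.g.,~\cite{Tho,CM}), and we include it for completeness.

\begin{lemma}\label{lem:side}
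Let $Z$ be a shortest non-contractible cycle. If $Z$ is separating, then some shortest non-separating cycle lies in the closure of one side of $Z$.
\end{lemma}
\begin{proof}
For any two vertices of $Z$, the shorter arc of $Z$ between them is a shortest path. Otherwise a shortest path would form, with one of the two arcs, a non-contractible closed walk shorter than $Z$.

Let $C$ be a shortest non-separating cycle. We may assume that it has at least two vertices on $Z$. Split $C$ at these vertices, and close each resulting path with the shorter arc of $Z$ between its ends. Each of these closed walks has length at most $|C|$ and lies in the closure of one side. Their sum modulo $2$ is $C$ or $C+Z$, and $Z$ is null-homologous. So one of them is not null-homologous, and it contains a non-separating cycle.
\end{proof}

We compute $Z$ by Theorem~\ref{thm:main}, and return it if it is non-separating. Otherwise we cut along $Z$, close each side with a disc, and recurse on both surfaces. A cycle on one side is non-separating in the new surface exactly when it is non-separating in $\Sigma$. The two genera are positive and sum to $g$. Hence there are at most $2g-1$ calls, each on a graph with at most $n$ edges. In all of them we choose the parameters according to the original value of $n$.

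\begin{theorem}
Under the assumptions of Theorem~\ref{thm:main}, a shortest non-separating cycle can be computed with high probability in $O(gn\log(g\log n)+g^{O(1)})$ time.
\end{theorem}

We do not know how to remove the factor $g$ from this bound. Finally, the {\em face-width} of $G$ is the least number of points in which a non-contractible closed curve meets $G$. It is half the length of a shortest non-contractible cycle in the vertex-face incidence graph, which has $2n$ edges of unit length.

\begin{corollary}
The face-width can be computed with high probability in $O(n\log(g\log n)+g^{O(1)})$ time.
\end{corollary}

\appendix

\section{Computation of the Skeleton: Proof of Lemma~\ref{lem:partition}}\label{app:partition}

Two barycentric subdivisions turn $G$ into a simplicial triangulation with $O(n)$ edges. The four parts of an old edge each get the length of that edge. All new edges get a length larger than the sum of all these lengths, so no shortest non-contractible cycle uses them. If $n\le K^{12}$, we take the whole triangulation as the skeleton. Otherwise let $r=K^5$. We use two known results.

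\begin{theorem}[Aleksandrov and Djidjev~\cite{AD}]\label{thm:AD}
Given a graph with $m$ vertices embedded with genus $g$, and a number $q$, one can find in $O(m+g)$ time a set of $O(\sqrt{gm}+m/\sqrt q)$ vertices whose removal leaves components with at most $q$ vertices.
\end{theorem}

\begin{theorem}[Klein, Mozes and Sommer~\cite{KMS}]\label{thm:KMS}
A triangulation of the sphere with $m$ vertices can be divided in $O(m)$ time into $O(m/r+1)$ connected regions of size $O(r)$, which together contain all triangles. Each region has $O(1)$ faces that are not triangles of the triangulation, called holes, with $O(\sqrt r)$ edges on them. An edge of two regions lies on a hole of each.
\end{theorem}

We start with $S$ empty. To {\em dissolve} a set of triangles means to add all their edges to $S$. The {\em excess} of a face of $S$ is its number of boundary components minus one.

\paragraph{Removing the genus.}
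Apply Theorem~\ref{thm:AD} to the dual graph with $q=K^{12}$, and dissolve the $s=O(\sqrt{gn}+n/K^6)$ triangles that it returns. Every face of $S$ now has at most $K^{12}$ triangles. At most $g$ faces have positive genus, and we dissolve them too. This adds $O(gK^{12})$ edges.

\paragraph{Bounding the number of holes.}
At most $3s$ faces remain undissolved. Cut each of them open, and close each of its boundary cycles with a cone of triangles. We obtain triangulated spheres with at most $3s$ cone triangles in total. Apply Theorem~\ref{thm:KMS} to them. There are $O(n/r+s)=O(n/r+\sqrt{gn})$ regions. The boundaries of the holes divide the spheres into faces with $O(r)$ triangles each. We add these boundaries to $S$, omitting cone edges. In each such face that contains a cone triangle, we dissolve the original triangles. This step adds
\[
O\bigl((n/r+\sqrt{gn})\sqrt r+sr\bigr)=O(n/K+K^5\sqrt{gn})
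\]
edges. Every face of $S$ now has genus zero and $O(r)$ triangles. Within one region the hole boundaries have $O(1)$ components, so the faces in that region have total excess $O(1)$. The total excess is thus $O(n/r+\sqrt{gn})$.

\paragraph{Joining the holes.}
Let $F$ be a face of positive excess. Cut it open, and let $B_1$ be one of its boundary cycles. The {\em level} of a vertex is the least number of edges on a path to it from $B_1$ in $F$. Let $d$ be the smallest level that occurs on another boundary cycle, say on $B_2$. Let $P$ be a path with $d$ edges from $B_1$ to $B_2$.

Close the boundary cycles with cones again, and let $0<t<d$. Deleting the vertices of level $t$ separates $B_1$ from $B_2$. Let $Z_t$ be the set of deleted vertices that have a neighbor in the component of $B_2$. Each of them also has a neighbor in the component of $B_1$. So $Z_t$ is a minimal separator in a triangulated sphere, and therefore it induces a cycle. The cycles $Z_t$ are disjoint and nested, they avoid the boundary of $F$, and $P$ meets each of them once.

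Call level $t$ {\em thin} if it has at most $K$ vertices. Only $O(r/K)$ levels are not thin. As $t$ grows, the set of boundary cycles on the same side of $Z_t$ as $B_2$ can only shrink. So the thin levels between $0$ and $d$ form $O(1)$ runs on which this set is constant. We find the runs by binary search in $O(r\log r)$ time. For each run, we add to $S$ the cycles $Z_t$ of its first and last levels. If these levels differ, the two cycles bound an annulus inside $F$, which we call a {\em tube} and set aside. We also add the edges of $P$ that lie outside the tubes.

This adds $O(r/K+K)=O(K^4)$ edges and creates $O(1)$ tubes. In each of the other parts of $F$, the path $P$ joins two boundary components. Each boundary cycle of $F$ other than $B_1$ and $B_2$ lies in exactly one of these parts. So the total excess of the faces that are not tubes drops by one. We repeat the step until every face is a disc or a tube.

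\paragraph{Compressing the tubes.}
A tube has $O(r)$ edges, and two boundary cycles with at most $K$ vertices each. The following lemma is proved in Appendix~\ref{app:tubes}.

\begin{lemma}\label{lem:tube}
In $O(r\log r)$ time per tube, we can delete edges from the interiors of the tubes without changing $\lambda$. The edges left in a tube form a connected graph. With high probability, this graph has $O(K^4)$ edges after its interior vertices of degree two are suppressed.
\end{lemma}

Let $G'$ be the graph obtained by these deletions and suppressions, where a merged edge gets the sum of the lengths. We add to $S$ all edges left in the tubes. The graph in a tube is connected and includes both boundary cycles, so it divides the tube into discs. Hence $S$ is a skeleton of $G'$, with clusters of size $O(r)$.

There are $O(n/r+\sqrt{gn})$ joining steps and tubes. Each takes $O(r\log r)$ time and contributes $O(K^4)$ edges. Since $K^5\sqrt{gn}\le n/K+gK^{11}$, we get $N=2|E(S)|=O(n/K+gK^{12})$, and the total time is $O(n\log K+gK^{12})$. \qed

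\section{Compression of Tubes: Proof of Lemma~\ref{lem:tube}}\label{app:tubes}

Let $A$ be a tube and let $\widehat A$ be its connected double cover, which is again an annulus. Every vertex and edge of $\widehat A$ has a {\em twin} on the other sheet. The at most $4K$ boundary vertices of $\widehat A$ are its {\em terminals}.

For this construction only, give each edge $e$ of $A$, and both its lifts, an infinitesimal additional length $\rho(e)$, drawn at random from the integers in $[1,n^c]$. With high probability, any two shortest paths in $\widehat A$ with the same ends project to the same multiset of edges of $A$. Indeed, fix the ends and all values except $\rho(e)$. The distance is then a concave function of $\rho(e)$ with slopes in $\{0,1,2\}$. So at most two values of $\rho(e)$ admit shortest paths that use $e$ a different number of times, and a union bound proves the claim.

We keep the following edges of $A$ and delete all others:
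\begin{itemize}
\item the two boundary cycles;
\item a shortest cycle $D$ that separates them;
\item for every pair of terminals, the projection of one shortest path between them in $\widehat A$.
\end{itemize}
The kept graph is connected, since it contains a path between the two boundary cycles and $D$ meets this path.

\paragraph{Running time.}
The cycle $D$ is found in $O(r\log r)$ time~\cite{Reif,Fre}. For the paths, run Klein's algorithm on each of the two boundary faces of $\widehat A$, and maintain the current shortest path tree as a dynamic tree~\cite{ST}. When a terminal is the source, mark the tree paths to all other terminals, using one lazy path update for each. Read the mark of an edge when it leaves the tree, and at the end. This takes $O((r+K^2)\log r)=O(r\log r)$ time.

\paragraph{Size.}
A lift of $D$ is a shortest path between two twin vertices, because any path between twins projects to a closed walk that contains a separating cycle. So, apart from the boundary, the preimage of the kept graph is a union of $O(K^2)$ shortest paths: the chosen paths, a lift of $D$, and their twins. We show that the intersection of two shortest paths $P_1$ and $P_2$ in $\widehat A$ has at most two components. Each path is then split by the others into $O(K^2)$ parts, which gives the bound $O(K^4)$.

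The common vertices appear in the same order on both paths, up to reversal. Call two consecutive common vertices $x,y$ a {\em bubble} if the two subpaths between them differ. These subpaths share no edge but have the same projection, so each is the twin of the other. It follows that $y$ is the twin of $x$. Suppose that $P_1$ passes through two bubbles, first $x,y$ and then $x',y'$. The twin of its subpath from $y$ to $x'$ leads from $x$ to $y'$. It is strictly shorter than the subpath of $P_1$ from $x$ to $y'$, a contradiction. So there is at most one bubble.

\paragraph{The systole is preserved.}
The kept paths and cycles are also shortest for the original lengths. Among the shortest non-contractible cycles before the deletions, let $C$ be one with the fewest deleted edges, counted over all tubes. Suppose that $C$ uses a deleted edge of a tube $A$.

If $C$ lies in $A$, then it separates the two boundary cycles of $A$. So $D$ is homotopic to $C$ or to its reverse, and it is no longer than $C$. Since $D$ has no deleted edges, this contradicts the choice of $C$.

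Otherwise the deleted edge lies on a subpath $Q$ of $C$ that runs in $A$ between two distinct boundary vertices. Lift $Q$ to $\widehat A$, and let $Q'$ be the projection of the kept path between the ends of this lift. Then $|Q'|\le|Q|$. The closed walk formed by $Q$ and the reverse of $Q'$ winds around $A$ an even number of times, so it is homotopic to a square. Replace $Q$ by $Q'$ in $C$. If the result were contractible, then $C$ would be homotopic to this square, contrary to (F1). So the result is a non-contractible closed walk of length at most $\lambda$, and hence a shortest non-contractible cycle. It has fewer deleted edges than $C$, which is again a contradiction. \qed

\end{document}
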